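\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\title[Boolean product polynomials and Gram matrices]
{Boolean product polynomials, Schur positivity,\\ and Gram matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
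Let $B_{n,k}(X_n)$ be the product of all sums of $k$ distinct variables
chosen from $X_n=(x_1,\dots,x_n)$. Billey, Rhoades, and Tewari showed that
this polynomial is Schur positive, using the positivity theory of vector
bundles. We give a half-page proof by linear algebra. We write down a matrix
$M$ with entries $0,\pm1$ whose Gram matrix $MM^\top$ commutes with $GL_n$.
Up to a positive constant, $B_{n,k}(X_n)$ is the sum of the characters of the
eigenspaces of $MM^\top$, each weighted by its nonnegative eigenvalue. The
method expresses every Schur coefficient through an explicit sum of squares.
It also proves, without geometry, the theorem of Pragacz on which the original
argument rests.
\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

Let $X_n=(x_1,\dots,x_n)$, and let $\CC[X_n]^{\symm_n}$ be the ring of
polynomials which are unchanged when the variables are permuted. The Schur
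polynomials $s_\lambda(X_n)$ give this ring a basis, and an element is called
{\em Schur positive} when its coordinates in that basis are nonnegative
integers. A standard way to prove that $f$ is Schur positive is to build a
polynomial $GL_n$-module with character $f$. When $f$ has integer coefficients
one can get by with less: it is enough to write $f$ as a combination of such
characters with nonnegative {\em real} weights.

We apply this observation to the {\em Boolean product polynomials}
\begin{equation}
B_{n,k}(X_n)\coloneqq\prod_{\substack{S\subseteq[n]\\ |S|=k}}\ \sum_{i\in S}x_i
\quad (1\le k\le n),
\qquad
B_n(X_n)\coloneqq\prod_{k=1}^n B_{n,k}(X_n),
\end{equation}
where $[n]\coloneqq\{1,\dots,n\}$. For instance,
\begin{align*}
B_{4,3}(X_4)&=(x_1+x_2+x_3)(x_1+x_2+x_4)(x_1+x_3+x_4)(x_2+x_3+x_4)\\
&=s_{(3,1)}(X_4)+s_{(2,2)}(X_4)+s_{(2,1,1)}(X_4)+s_{(1,1,1,1)}(X_4).
\end{align*}

The Schur positivity of $B_{n,k}(X_n)$ and $B_n(X_n)$ was announced by Billera,
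Billey, and Tewari \cite{BBT} and is the main theorem of Billey, Rhoades, and
Tewari \cite[Thm.~3.3]{BRT}. Their proof views $B_{n,k}(X_n)$ as the top Chern
class of an exterior power and invokes a theorem of Pragacz
\cite[Cor.~7.2]{Pragacz}. That theorem comes from the work of Fulton and
Lazarsfeld \cite{FL}, which uses the Hard Lefschetz Theorem.

The simplest earlier argument we know is a standard geometric shortcut. If $Q$
is the rank $n$ quotient bundle on a large Grassmannian, then $\wedge^kQ$ is
globally generated, so its top Chern class is effective
\cite[Sec.~12.1]{Fulton}. Effective classes are nonnegative in the Schubert
basis by Kleiman's transversality theorem \cite{Kleiman}. This avoids Hard
Lefschetz, but it still needs Chern classes, intersection theory, and Schubert
calculus. Combinatorial expansions of $B_{n,k}(X_n)$ are available for $k\le2$
and $k\ge n-1$; see \cite{BRT,RW}, and see Libman and Orelowitz \cite{LO} for
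extensions of the case $k=n-1$.

In this paper we prove the theorem for all $n$ and $k$
(Theorem~\ref{boolean-theorem}) using the spectral theorem and the textbook
fact that submodules of $(\CC^n)^{\otimes d}$ have Schur positive characters.
The idea is that a determinant on $\wedge^k\CC^n$ is both a combinatorial and
an invariant object. Its nonzero coefficients record the orderings of the
$k$-subsets of $[n]$, and $GL_n$ preserves it up to a scalar. We arrange these
coefficients in a rectangular matrix $M$ and pass to $MM^\top$, which squares
away the signs while keeping the invariance.

The principle that invariant sums of squares are Schur positive, which appears
here as the three-line Lemma~\ref{eigenspace-lemma}, is classical. Griffiths
\cite{Griffiths} defined a cone of invariant polynomials by Hermitian sums of
squares, and Fulton and Lazarsfeld identified it with the Schur cone in an
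algebraic appendix \cite[Prop.~A.3]{FL}; Li \cite{Li} and Finski \cite{Finski}
apply this to characteristic forms. On the unitary group, the principle says
that central functions of positive type have nonnegative Fourier coefficients.
Thom \cite{Thom} recently used it in that form for high powers of certain
products $\prod_i q(x_i)$, and Siegl \cite{Siegl} combined positive
semidefinite matrices with $GL_n$-modules to treat another family of such
products. Partial traces of invariant operators, which we use in
Section~\ref{Pragacz}, are a familiar tool in quantum information theory (see
e.g.\ \cite{Mitchison}). What is new here, to our knowledge, is the
construction of positive semidefinite operators which bring the Boolean product
polynomials and Pragacz's polynomials under this principle.

{\bf Section~\ref{Background}} fixes notation and states the textbook facts we
use. {\bf Section~\ref{Gram}} proves the main theorem and then derives a
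formula for the Schur coefficients. {\bf Section~\ref{Pragacz}}, which is not
needed for the main theorem, extends the argument to Pragacz's theorem.
{\bf Section~\ref{Conclusion}} describes what remains open.

\section{Background}
\label{Background}

\subsection{Partitions and Schur polynomials}
For a partition $\lambda\vdash d$, we write $\ell(\lambda)$ for its number of
parts, $\lambda'_1,\lambda'_2,\dots$ for its column lengths, and $f^\lambda$
for the number of standard Young tableaux of shape $\lambda$. The polynomials
$s_\lambda(X_n)$ with $\ell(\lambda)\le n$ form a $\ZZ$-basis of
$\ZZ[X_n]^{\symm_n}$ \cite[Ch.~I, (3.2)]{Macdonald}. So a symmetric polynomial
with integer coefficients has integer Schur coefficients.

\subsection{$GL_n$-modules and Weyl characters}
Let $V=\CC^n$, with standard basis $\ee_1,\dots,\ee_n$. The tensor power
$V^{\otimes d}$ has the basis
$\ee_a\coloneqq\ee_{a_1}\otimes\cdots\otimes\ee_{a_d}$ indexed by words
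$a\in[n]^d$, which we declare orthonormal. The exterior power $\wedge^jV$ has
the basis $\ee_S\coloneqq\ee_{i_1}\wedge\cdots\wedge\ee_{i_j}$ indexed by
subsets $S=\{i_1<\cdots<i_j\}$ of $[n]$, which we order lexicographically. We
identify operators with their matrices in these bases. The entries of
$\wedge^jg$ are the $j\times j$ minors of $g$, so
$\wedge^j(g^\top)=(\wedge^jg)^\top$.

An element $g\in GL_n$ acts on $V^{\otimes d}$ as $g^{\otimes d}$. Put
$x\coloneqq\diag(x_1,\dots,x_n)$. The {\em Weyl character} $\ch(W)$ of a
submodule $W\subseteq V^{\otimes d}$ is the trace of $x^{\otimes d}$ on $W$.
For $\lambda\vdash d$, let $\SSS^\lambda(V)\subseteq V^{\otimes d}$ be the
image of a Young symmetrizer of shape $\lambda$.

\begin{theorem}[Schur; see {\cite[Thm.~6.3]{FH}}]
\label{schur-theorem}
The $GL_n$-module $V^{\otimes d}$ is a direct sum of irreducible modules, each
isomorphic to $\SSS^\lambda(V)$ for some $\lambda\vdash d$ with
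$\ell(\lambda)\le n$. For any endomorphism $\varphi$ of $V$, the trace of
$\varphi^{\otimes d}$ on $\SSS^\lambda(V)$ is $s_\lambda$ evaluated at the
eigenvalues of $\varphi$.
\end{theorem}

In particular, $\ch(W)$ is Schur positive for every submodule
$W\subseteq V^{\otimes d}$. Taking $W=\SSS^\lambda(V)\otimes\SSS^\mu(V)$ shows
that products of Schur positive polynomials are Schur positive.

\section{Gram matrices and Schur positivity}
\label{Gram}

\subsection{Eigenspaces}
The real weights mentioned in the introduction will be eigenvalues.

\begin{lemma}
\label{eigenspace-lemma}
Let $Z$ be a positive semidefinite Hermitian operator on $V^{\otimes d}$ which
commutes with $GL_n$. Then $\tr(x^{\otimes d}Z)$ is a linear combination of
Schur polynomials with nonnegative real coefficients.
\end{lemma}

\begin{proof}
The space $V^{\otimes d}$ is the direct sum of the eigenspaces $W_\theta$ of
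$Z$, and every eigenvalue $\theta$ is nonnegative. Each $W_\theta$ is a
$GL_n$-submodule because $Z$ commutes with $GL_n$. Hence
$\tr(x^{\otimes d}Z)=\sum_\theta\theta\cdot\ch(W_\theta)$, and each
$\ch(W_\theta)$ is Schur positive.
\end{proof}

\subsection{The Boolean product polynomials}
Fix $1\le k\le n$ and let $N\coloneqq\binom nk=\dim\wedge^kV$. We define a
matrix $M$ whose rows are indexed by words $a\in[n]^N$ and whose columns are
indexed by sequences $J=(J_1,\dots,J_N)$ of $(k-1)$-subsets of $[n]$. Its
entries are
\begin{equation}
\label{matrix-definition}
M_{a,J}\coloneqq\det(\ee_{a_1}\wedge\ee_{J_1},\,\dots,\,\ee_{a_N}\wedge\ee_{J_N}),
\end{equation}
the determinant of $N$ vectors in the $N$-dimensional space $\wedge^kV$. Thus
$M_{a,J}=\pm1$ if the sets $\{a_i\}\cup J_i$ are all of the $k$-subsets of
$[n]$ in some order, and $M_{a,J}=0$ otherwise.

\begin{theorem}[Billey--Rhoades--Tewari]
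\label{boolean-theorem}
For all $1\le k\le n$, the polynomial $B_{n,k}(X_n)$ is Schur positive, and so
is $B_n(X_n)$.
\end{theorem}

\begin{proof}
Since $M$ is real, $MM^\top$ is a positive semidefinite operator on
$V^{\otimes N}$. To choose a nonzero entry $M_{a,J}$ is to list the $k$-subsets
of $[n]$ in one of $N!$ orders and then to pick an element $a_i$ from the $i$th
subset, for each $i$. Therefore
\begin{equation}
\label{trace-identity}
\tr(x^{\otimes N}MM^\top)=\sum_{a,J}M_{a,J}^2\,x_{a_1}\cdots x_{a_N}
=N!\cdot B_{n,k}(X_n).
\end{equation}

We check that $MM^\top$ commutes with $GL_n$. Given $g\in GL_n$, put
$A=g^{\otimes N}$, $C=(\wedge^{k-1}g)^{\otimes N}$, and
$c=\det(\wedge^kg)\neq0$. By definition, $M$ is the matrix of the bilinear
pairing
\begin{equation*}
(v_1\otimes\cdots\otimes v_N,\ u_1\otimes\cdots\otimes u_N)\longmapsto
\det(v_1\wedge u_1,\dots,v_N\wedge u_N),
\qquad v_i\in V,\ u_i\in\wedge^{k-1}V.
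\end{equation*}
Applying $g$ to every $v_i$ and $u_i$ multiplies this determinant by $c$, so
$A^\top MC=cM$. Transposing this equation gives $C^\top M^\top A=cM^\top$,
while replacing $g$ by $g^\top$ in it gives $AMC^\top=cM$. Hence
\begin{equation*}
c\cdot AMM^\top=AMC^\top M^\top A=c\cdot MM^\top A,
\end{equation*}
as required.

By Lemma~\ref{eigenspace-lemma} and Equation~\eqref{trace-identity}, the Schur
coefficients of $B_{n,k}(X_n)$ are nonnegative. They are integers because
$B_{n,k}(X_n)\in\ZZ[X_n]$. Finally, $B_n(X_n)$ is a product of Schur positive
polynomials.
\end{proof}

\subsection{The Schur coefficients}
The proof of the main theorem is complete. With a little more representation
theory, the same matrix tells us what the coefficients are. Write
$B_{n,k}(X_n)=\sum_\lambda b_\lambda\,s_\lambda(X_n)$, where $\lambda\vdash N$
and $\ell(\lambda)\le n$. Let $\CCC_\lambda\subseteq[n]^N$ consist of the words
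formed by writing a permutation of $[\lambda'_1]$, then a permutation of
$[\lambda'_2]$, and so on. For $a\in\CCC_\lambda$, let $\sign(a)$ be the
product of the signs of these permutations.

\begin{corollary}
\label{square-corollary}
For $\lambda\vdash N$ with $\ell(\lambda)\le n$, we have
\begin{equation}
\label{square-formula}
b_\lambda=\frac{f^\lambda}{N!\,\prod_j\lambda'_j!}\ \sum_J
\Bigg(\sum_{a\in\CCC_\lambda}\sign(a)\,M_{a,J}\Bigg)^{2}.
\end{equation}
\end{corollary}

As an illustration, take $n=3$, $k=2$, and $\lambda=(2,1)$, so that
$\CCC_\lambda=\{121,211\}$. Writing a sequence of singletons as a word, the
only columns of $M$ which are nonzero in these two rows are
\begin{equation*}
\begin{array}{c|rrr}
 & 233 & 323 & 332\\ \hline
121 & -1 & 0 & 1\\
211 & 0 & 1 & -1
\end{array}
\end{equation*}
The difference of the rows is $(-1,-1,2)$. Equation~\eqref{square-formula}
gives $b_{(2,1)}=\frac{2}{6\cdot2}(1+1+4)=1$, in agreement with
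$B_{3,2}(X_3)=s_{(2,1)}(X_3)$.

\begin{proof}
Permuting the $N$ positions of $a$ and $J$ by the same $w\in\symm_N$ multiplies
$M_{a,J}$ by $\sign(w)$. So $MM^\top$ commutes with $\symm_N$ as well as with
$GL_n$. Schur--Weyl duality \cite[Lecture~6]{FH} states that
$V^{\otimes N}=\bigoplus_\lambda\SSS^\lambda(V)\otimes S^\lambda$, where the
summands are pairwise nonisomorphic irreducible $(GL_n\times\symm_N)$-modules
and $\dim S^\lambda=f^\lambda$. By Schur's Lemma, $MM^\top$ acts on the
$\lambda$-summand by a scalar $\theta_\lambda$, and
Equation~\eqref{trace-identity} gives
\begin{equation}
\label{eigenvalue-formula}
N!\cdot b_\lambda=f^\lambda\cdot\theta_\lambda.
\end{equation}
The vector $v=\sum_{a\in\CCC_\lambda}\sign(a)\,\ee_a$ has weight $\lambda$ and
is fixed by the upper unitriangular matrices, since it is a tensor product of
antisymmetrizations of the tensors $\ee_1\otimes\cdots\otimes\ee_{\lambda'_j}$.
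As a highest weight vector of weight $\lambda$, it lies in the
$\lambda$-summand. Thus $\theta_\lambda=\|M^\top v\|^2/\|v\|^2$. Substituting
this and $\|v\|^2=\prod_j\lambda'_j!$ into
Equation~\eqref{eigenvalue-formula} finishes the proof.
\end{proof}

\section{An algebraic proof of Pragacz's Theorem}
\label{Pragacz}

We now allow several sets of variables. Split $X_n$ into consecutive blocks
$X^{(1)},\dots,X^{(r)}$, let $V=V_1\oplus\cdots\oplus V_r$ be the corresponding
decomposition, and let $G=GL(V_1)\times\cdots\times GL(V_r)\subseteq GL_n$. As
a $G$-module, $V^{\otimes d}$ is a direct sum of modules
$V_1^{\otimes d_1}\otimes\cdots\otimes V_r^{\otimes d_r}$. By
Theorem~\ref{schur-theorem}, it is therefore a direct sum of irreducible
modules $\SSS^{\nu^{(1)}}(V_1)\otimes\cdots\otimes\SSS^{\nu^{(r)}}(V_r)$, whose
characters are
\begin{equation}
\label{product-basis}
s_{\nu^{(1)}}(X^{(1)})\cdots s_{\nu^{(r)}}(X^{(r)}).
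\end{equation}
Lemma~\ref{eigenspace-lemma} and its proof thus remain valid with $G$ in place
of $GL_n$ and the products \eqref{product-basis} in place of Schur polynomials.
These products form a $\ZZ$-basis for the integer polynomials which are
symmetric in each block.

Let $E\subseteq V^{\otimes m}$ be a $G$-submodule, and let
$\alpha^{(1)},\dots,\alpha^{(p)}\in\ZZ_{\ge0}^n$ be its weights, listed with
multiplicity. Writing $\alpha\cdot X_n=\alpha_1x_1+\cdots+\alpha_nx_n$, define
\begin{equation}
s_\lambda(E)\coloneqq
s_\lambda(\alpha^{(1)}\cdot X_n,\,\dots,\,\alpha^{(p)}\cdot X_n).
\end{equation}
Suppose that $X^{(i)}$ lists the Chern roots of a bundle $\EEE_i$ and that
$E=\SSS^{\mu^{(1)}}(V_1)\otimes\cdots\otimes\SSS^{\mu^{(r)}}(V_r)$. Then the
linear forms $\alpha^{(j)}\cdot X_n$ are the Chern roots of
$\SSS^{\mu^{(1)}}(\EEE_1)\otimes\cdots\otimes\SSS^{\mu^{(r)}}(\EEE_r)$, and
$s_\lambda(E)$ is the {\em Chern plethysm} of \cite{BRT}. The next result
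therefore contains Pragacz's theorem \cite[Cor.~7.2]{Pragacz} as it is stated
in \cite[Thm.~3.2]{BRT}.

\begin{theorem}
\label{pragacz-theorem}
For every $G$-submodule $E\subseteq V^{\otimes m}$ and every partition
$\lambda$, the polynomial $s_\lambda(E)$ is a nonnegative integer combination
of the products \eqref{product-basis}.
\end{theorem}

The role of $MM^\top$ will be played by partial traces. Recall that for an
operator $P$ on $V^{\otimes d}\otimes U$, the {\em partial trace} $\tr_UP$ is
the operator on $V^{\otimes d}$ determined by linearity and the rule
$\tr_U(A\otimes C)=\tr(C)\,A$. We have
\begin{equation}
\label{partial-trace}
\tr\big((A\otimes1)P\big)=\tr(A\cdot\tr_UP),\qquad
\tr_U\big((A\otimes C)P(A\otimes C)^{-1}\big)=A\,(\tr_UP)\,A^{-1}
\end{equation}
for invertible $A$ and $C$, as one sees by taking $P$ to be a pure tensor. In
an orthonormal basis of $U$, the operator $\tr_UP$ is the sum of the diagonal
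blocks of $P$. So it is positive semidefinite whenever $P$ is.

\begin{proof}[Proof of Theorem~\ref{pragacz-theorem}]
Let $d=|\lambda|$; the cases $d=0$ and $m=0$ are trivial. Let $P$ be the
orthogonal projection of $V^{\otimes md}$ onto the $G$-submodule
$W=\SSS^\lambda(E)\subseteq E^{\otimes d}$. Since $G$ is closed under conjugate
transpose, $W^\perp$ is also a submodule, so $P$ commutes with $G$.

Consider the operator
\begin{equation*}
L=\sum_{i=1}^m 1^{\otimes(i-1)}\otimes x\otimes1^{\otimes(m-i)}
\end{equation*}
on $V^{\otimes m}$. It multiplies a vector of weight $\alpha$ by
$\alpha\cdot X_n$, so it preserves $E$ and has the eigenvalues
$\alpha^{(j)}\cdot X_n$ there. By Theorem~\ref{schur-theorem} applied to the
vector space $E$, the operator $L^{\otimes d}$ has trace $s_\lambda(E)$ on $W$.
Expanding $L^{\otimes d}$ gives
\begin{equation}
\label{transversal-sum}
s_\lambda(E)=\tr(L^{\otimes d}P)=\sum_K\tr(x_KP).
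\end{equation}
Here $K$ ranges over the subsets of $[md]$ with one element in each of the $d$
consecutive intervals of length $m$, and $x_K$ acts as $x$ on the tensor
factors in $K$ and as the identity on the others.

Fix $K$ and move its factors to the front, so that
$V^{\otimes md}=V^{\otimes d}\otimes U$ and $x_K=x^{\otimes d}\otimes1$. The
operator $Z_K=\tr_UP$ is positive semidefinite. By
Equation~\eqref{partial-trace}, it commutes with $G$ and satisfies
$\tr(x_KP)=\tr(x^{\otimes d}Z_K)$. Lemma~\ref{eigenspace-lemma} now shows that
each term of the sum in \eqref{transversal-sum} is a nonnegative real
combination of the products \eqref{product-basis}. The coefficients of the
whole sum are integers because $s_\lambda(E)\in\ZZ[X_n]$.
\end{proof}

\section{Conclusion}
\label{Conclusion}

Our proof establishes nonnegativity and integrality separately, and the inner
sums in Equation~\eqref{square-formula} involve signs. It therefore does not
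settle \cite[Problems~3.4 and~3.5]{BRT}, which ask for a combinatorial
interpretation of the $b_\lambda$ and for a natural module with character
$B_{n,k}(X_n)$. It does suggest a more modest question. By
Equation~\eqref{eigenvalue-formula}, the column space of $M$ is the sum of
those summands $\SSS^\lambda(V)\otimes S^\lambda$ of $V^{\otimes N}$ for which
$b_\lambda>0$.

\begin{problem}
Describe the column space of $M$. Equivalently, determine the partitions
$\lambda$ for which $\sum_{a\in\CCC_\lambda}\sign(a)\,M_{a,J}\neq0$ for at
least one $J$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{BBT} L.~J. Billera, S.~C. Billey, and V. Tewari.
Boolean product polynomials and Schur-positivity.
{\it S\'em. Lothar. Combin.} {\bf 80B} (2018), Art.~91.

\bibitem{BRT} S.~C. Billey, B. Rhoades, and V. Tewari.
Boolean product polynomials, Schur positivity, and Chern plethysm.
arXiv:1902.11165.

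\bibitem{Finski} S. Finski.
On characteristic forms of positive vector bundles, mixed discriminants and
pushforward identities. arXiv:2009.13107.

\bibitem{Fulton} W. Fulton.
{\it Intersection Theory}, second edition. Springer, 1998.

\bibitem{FH} W. Fulton and J. Harris.
{\it Representation Theory: A First Course}. Springer, 1991.

\bibitem{FL} W. Fulton and R. Lazarsfeld.
Positive polynomials for ample vector bundles.
{\it Ann. of Math.} {\bf 118} (1983), 35--60.

\bibitem{Griffiths} P.~A. Griffiths.
Hermitian differential geometry, Chern classes, and positive vector bundles.
In {\it Global Analysis (Papers in Honor of K. Kodaira)},
Univ. Tokyo Press, 1969, 185--251.

\bibitem{Kleiman} S.~L. Kleiman.
The transversality of a general translate.
{\it Compositio Math.} {\bf 28} (1974), 287--297.

\bibitem{Li} P. Li.
Nonnegative Hermitian vector bundles and Chern numbers. arXiv:1702.01701.

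\bibitem{LO} N. Libman and G. Orelowitz.
Combinatorics and representation theory of special cases of Chern plethysm.
arXiv:2310.01786.

\bibitem{Macdonald} I.~G. Macdonald.
{\it Symmetric Functions and Hall Polynomials}, second edition.
Oxford University Press, 1995.

\bibitem{Mitchison} G. Mitchison.
A dual de Finetti theorem. arXiv:quant-ph/0701064.

\bibitem{Pragacz} P. Pragacz.
Symmetric polynomials and divided differences in formulas of intersection
theory. In {\it Parameter Spaces (Warsaw, 1994)},
Banach Center Publ. {\bf 36} (1996), 125--177.

\bibitem{RW} V. Reiner and P. Webb.
The combinatorics of the bar resolution in group cohomology.
{\it J. Pure Appl. Algebra} {\bf 190} (2004), 291--327.

\bibitem{Siegl} I. Siegl.
Schur-positive symmetric functions from products: log-majorization,
total-positivity, and PSD matrices. arXiv:2610.25036.

\bibitem{Thom} A. Thom.
Bergman's amalgamation problem over the circle. arXiv:2609.27820.

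\end{thebibliography}

\end{document}
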